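\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}

\title{Covering a Graph by a Transient Markov Chain and the Optimal Volume-Growth Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

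\begin{abstract}
Let $G$ be an infinite connected graph of bounded degree, and let $v(n)$ be
the number of vertices within distance $n$ of a root. Call $G$
\emph{coverable} if some transient nearest-neighbor Markov chain has positive
probability of crossing all of its edges. The chain need not be reversible or
elliptic. Benjamini and Hermon showed that coverable graphs are recurrent and
asked for a natural condition that ensures coverability, with one-endedness as
a candidate. We prove that a one-ended graph whose cycle space is spanned by
cycles of bounded length is coverable whenever
\[
 \sum_{n\ge1}\frac{n}{v(n)\log v(n)}=\infty .
\]
Under volume doubling and the Poincar\'e inequality, this condition is also
necessary. Covering therefore costs exactly one logarithm more than recurrence,
and coverability is a quasi-isometry invariant in this class. We also find the
exact threshold for wedges in $\Z^3$, some of which are recurrent and one-ended
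without being coverable. The main estimate holds for an arbitrary covering
chain: only $e^{O(k)}$ edges on short cycles can have mean crossing number at
most $k$. It is proved by adding an independent circulation to the transition
counts and rerouting along a single cycle. The matching chains are reversible
and come from the Ray--Knight theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Recurrence of a random walk is closely tied to the growth of the underlying
space. The electrical criteria of Nash-Williams~\cite{NW} and
T.~Lyons~\cite{TLyons} express this through cutsets and flows, and they show
that recurrence is a quasi-isometry invariant of graphs of bounded degree; see
Lyons and Peres~\cite{LP}. For graphs with volume doubling and a Poincar\'e
inequality, the heat-kernel bounds of Delmotte~\cite{Delmotte} give an exact
test. If $v(n)$ is the volume of the ball of radius $n$, then simple random walk
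is recurrent if and only if
\begin{equation}
 \sum_{n\ge1}\frac{n}{v(n)}=\infty .
 \label{eq:classical}
\end{equation}
Grigor'yan~\cite{Grigoryan} surveys the corresponding theory on manifolds, and
Woess~\cite{Woess} treats groups and transitive graphs.

A second line of work studies the trace of a transient walk, that is, the
subgraph formed by the edges it crosses. Benjamini, Gurel-Gurevich, and
Lyons~\cite{BGL} proved that the trace of a transient reversible chain is almost
surely recurrent for simple random walk. Its cutpoints and resistances were
examined by James, Lyons, and Peres~\cite{JLP} and by Benjamini,
Gurel-Gurevich, and Schramm~\cite{BGS}. Benjamini and Hermon~\cite{BH} extended
the recurrence theorem beyond the reversible setting. They deduced that no
transient nearest-neighbor chain can cross all edges of a transient graph. Their
paper also presents an example, due to Kozma, of a transient chain that crosses
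all edges of $\Z^2$ with positive probability.

These results leave open which recurrent graphs can be the trace of a transient
chain. Problem~1.2 of~\cite{BH} asks for a natural sufficient condition and
mentions one-endedness as a possibility. Problem~1.3 asks whether the property
is invariant under quasi-isometries.

The difficulty is that a chain must escape to infinity while leaving nothing
behind, although it has no record of where it has been. A coupon-collector
heuristic suggests that each of $m$ comparable edges must be crossed about
$\log m$ times on average. For a general chain, however, an edge can be crossed
with certainty and only once, for instance when it is the sole exit from a
finite trap. We show that short cycles prevent a chain from exploiting such
edges, and that the resulting logarithm gives the exact threshold.

\subsection{Notation and conventions}

Throughout, $G=(V,E)$ is an infinite connected simple graph with degrees at most
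$\Delta$ and with a root $o$. We write $B(x,r)$ for the closed ball in the graph
metric and $v(n)=|B(o,n)|$. The graph is \emph{one-ended} if deleting any finite
set of vertices leaves exactly one infinite component. For an edge $e=\{x,y\}$,
put $|\nabla f|(e)=|f(x)-f(y)|$. The average of $f$ over a finite set $B$ is
$f_B$.

A \emph{chain on $G$} is a time-homogeneous Markov chain $(X_t)_{t\ge0}$ whose
kernel satisfies $P(x,y)=0$ unless $x\sim y$. We take its starting point as the
root, and $\Pp=\Pp_o$. The chain is \emph{transient} if it almost surely visits
each vertex finitely often. Its mean crossing numbers are
\[
 K(e)=\E\,\#\{t\ge0:\{X_t,X_{t+1}\}=e\},\qquad e\in E .
\]

For conductances $c\colon E\to[0,\infty)$, the network $(G,c)$ is
\emph{transient} if some unit flow $\theta$ from $o$ to infinity has
$\sum_e\theta(e)^2/c(e)<\infty$, with $0/0=0$. Otherwise it is
\emph{recurrent}. For positive $c$ we use the following standard facts
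\cite[Chapter~2]{LP}. Transience of the network is equivalent to transience of
the associated reversible walk. It is also equivalent to the existence of
$C<\infty$ with $f(o)^2\le C\sum_ec(e)|\nabla f|(e)^2$ for all finitely
supported $f$. By the Nash-Williams criterion, the network is recurrent if there
are disjoint finite cutsets $\Pi_i$ separating $o$ from infinity with
$\sum_i(\sum_{e\in\Pi_i}c(e))^{-1}=\infty$.

We consider three geometric conditions.
\begin{itemize}
\item[(C)] There is an integer $R\ge3$ such that every cycle is a sum, modulo
$2$, of cycles of length at most $R$.
\item[(D)] $|B(x,2r)|\le C|B(x,r)|$ for all $x\in V$ and $r\ge1$.
\item[(P)] For all $x\in V$, $r\ge1$, and $f\colon V\to\mathbb R$,
\[
 \sum_{y\in B(x,r)}(f(y)-f_{B(x,r)})^2
 \le Cr^2\sum_{e\subseteq B(x,2r)}|\nabla f|(e)^2 .
\]
\end{itemize}
Condition (C) holds, for example, for triangulations of the plane and for Cayley
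graphs of finitely presented groups. All three conditions hold for $\Z^d$.

\subsection{Main results}

We first name the covering property and the strengthened form of recurrence that
it turns out to require.

\begin{definition}[Coverability and log-recurrence]
\label{def:main}
The graph $G$ is \emph{coverable} if there is a transient chain on $G$ for which
\begin{equation}
 p:=\Pp(\text{every edge is crossed in at least one direction})>0 .
 \label{eq:p}
\end{equation}
It is \emph{log-recurrent} if $(G,c)$ is recurrent for some positive
conductances satisfying
\begin{equation}
 \sum_{e\in E}e^{-c(e)}<\infty .
 \label{eq:admissible}
\end{equation}
\end{definition}

Equivalently, $G$ is log-recurrent if its edges can be enumerated so that giving
the $i$th edge conductance $\log(1+i)$ produces a recurrent network. To see
this, list the edges in increasing order of $c$.

\begin{theorem}[Exact volume criterion]
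\label{thm:main}
Suppose that $G$ satisfies {\rm(C)}, {\rm(D)}, and {\rm(P)}. Then $G$ is
coverable if and only if it is one-ended and
\begin{equation}
 \sum_{n\ge1}\frac{n}{v(n)\log v(n)}=\infty .
 \label{eq:test}
\end{equation}
\end{theorem}

Since $v$ is increasing, \eqref{eq:test} is equivalent to
\begin{equation}
 \sum_{j\ge0}\frac{4^j}{v(2^j)\log v(2^j)}=\infty .
 \label{eq:dyadic}
\end{equation}
In this form it is clear that the test is unchanged when $v(n)$ is replaced by
$Av(An)$ for a constant $A\ge1$. In particular, it does not depend on the root.

Each direction of Theorem~\ref{thm:main} rests on a statement that needs neither
(D) nor (P). The first supplies the sufficient condition requested in
\cite[Problem~1.2]{BH}.

\begin{theorem}[Covering by a reversible chain]
\label{thm:sufficient}
Suppose that $G$ is one-ended and satisfies {\rm(C)} and \eqref{eq:test}. For
every $\varepsilon\in(0,1)$, there is a transient irreducible reversible chain
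on $G$ that crosses all edges with probability at least $1-\varepsilon$.
\end{theorem}

The second is an obstruction that applies to all chains.

\begin{theorem}[Logarithmic obstruction]
\label{thm:necessary}
Suppose that, for some $R$, every edge of $G$ is a bridge or lies on a cycle of
length at most $R$. If $G$ is coverable, then it is one-ended and log-recurrent.
\end{theorem}

All conditions in Theorem~\ref{thm:main} are stable under quasi-isometries,
which gives the following consequence.

\begin{corollary}[Quasi-isometry invariance]
\label{cor:qi}
If $G$ satisfies {\rm(C)}, {\rm(D)}, and {\rm(P)}, and $G'$ is a graph of bounded
degree quasi-isometric to $G$, then $G$ is coverable if and only if $G'$ is. A
quasi-transitive graph is coverable if and only if it is quasi-isometric to
$\Z^2$.
\end{corollary}

The gap between \eqref{eq:classical} and \eqref{eq:test} is already visible in
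subgraphs of $\Z^3$.

\begin{theorem}[Exact threshold for wedges]
\label{thm:wedge}
Let $g\colon\{1,2,\ldots\}\to\Z$ satisfy $g(1)=1$ and $g(x+1)-g(x)\in\{0,1\}$.
Let $W_g$ be the subgraph of $\Z^3$ induced by
\[
 \{(x,y,z):x\ge1,\ 0\le y\le x,\ 0\le z\le g(x)\}.
\]
Then $W_g$ is coverable if and only if
\begin{equation}
 \sum_{x\ge1}\frac1{x\,g(x)\log(x+1)}=\infty .
 \label{eq:wedge}
\end{equation}
In particular, the wedge with $g(x)=\lceil\log_2(x+1)\rceil$ is one-ended and
recurrent, but is not coverable.
\end{theorem}

\begin{remark}[Scope of the results]
\label{rem:scope}
Condition (C) cannot be omitted from Theorem~\ref{thm:sufficient}.
Proposition~\ref{prop:subdivision} gives a one-ended graph with
$v(n)=O(n\log^2n)$ that is not coverable. Corollary~\ref{cor:qi} answers
\cite[Problem~1.3]{BH} only for the classes stated. We do not decide that problem
for all graphs of bounded degree. Nor do we decide whether the uniform infinite
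planar triangulation, an example raised in~\cite{BH}, is coverable.
\end{remark}

\subsection{Proof sketch of Theorem~\ref{thm:main}}

Suppose that a transient chain satisfies \eqref{eq:p}. A supermartingale
argument shows that $(G,K)$ is recurrent (Lemma~\ref{lem:mean-network}). To
obtain log-recurrence, we need an exponential bound on the number of edges with
$K(e)\le k$.

Take $m$ edge-disjoint short cycles, each containing such an edge. On any one of
them, the least-used edge can be emptied by pushing $O(k)$ units of flow around
the cycle. The modified counts may be disconnected, in which case they are not
the counts of any path. We therefore first add an independent random circulation
to the counts of the chain. After auxiliary local times are introduced, the sum
has a density that is a product of Poisson weights, with no connectivity
constraint (Lemma~\ref{lem:completed}). For typical counts, the push reduces this
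density by a factor at most $e^{O(k)}$. Pushing on different cycles leads to
disjoint events, because the empty edge identifies the cycle. Hence
\[
 mp\le 4e^{ak},
\]
where $a$ depends only on $p$ and $R$ (Proposition~\ref{prop:count}). Under (D)
and (P), a comparison of averages over dyadic balls then turns log-recurrence
into \eqref{eq:test}.

For the converse, (C) and one-endedness divide $G$ into finite connected layers.
Large conductances inside the layers reduce the walk to a birth--death chain with
$m_k$ parallel edges between $k$ and $k+1$. Its local times are values of a
squared two-dimensional Bessel process, and so are bounded below on each dyadic
range of resistance. Condition \eqref{eq:test} leaves enough resistance to give
every edge the logarithmic weight needed for a union bound.

\subsection{Related work and comparison}

The closest earlier work is that of Benjamini and Hermon~\cite{BH}. Their
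necessary condition is recurrence, and Theorem~\ref{thm:necessary} strengthens it
by a logarithm on graphs with short cycles. Kozma's example in~\cite{BH} is the
prototype for Theorem~\ref{thm:sufficient}. For $\Z^2$ the series in
\eqref{eq:test} behaves like $\sum1/(n\log n)$, so that example lies very close
to the threshold.

Lemma~\ref{lem:mean-network} is a version of the recurrence results
in~\cite{BGL,BH}, and we include a short proof of the form we need. The device of
deducing recurrence from a uniform bound on the capacities of finite sets is due
to Morris~\cite{Morris}. The circulation in Section~\ref{sec:preliminaries} is the
edge-occupation field of a Markov loop soup of intensity one, whose law was
described by Le Jan~\cite{LeJan}. Splitting a family of exit words into a path and
a circulation belongs to the combinatorics of Cartier and Foata~\cite{CF}. The
parity argument that produces connected layers follows Tim\'ar~\cite{Timar}; see
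also Babson and Benjamini~\cite{BB}.

Proposition~\ref{prop:count} may be compared with the lower bound of order
$n\log n$ for the cover time of simple random walk on $n$ vertices~\cite{Feige}.
No such bound holds for general chains, as the deterministic walk around a cycle
shows. In our setting it is recovered from the presence of many short cycles,
with no assumption on the transition probabilities.

\subsection{Roadmap and Structure of the Paper}

Section~\ref{sec:preliminaries} introduces the mean crossing network and the
completed counts. Section~\ref{sec:surgery} proves the exponential counting
bound. Section~\ref{sec:obstruction} deduces Theorem~\ref{thm:necessary} and
relates log-recurrence to volume growth. Section~\ref{sec:construction} constructs
the covering chains and finishes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:sufficient} and Corollary~\ref{cor:qi}. Wedges and subdivided
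lattices are treated in Appendix~\ref{app:examples}.

\section{Crossing Networks, Completed Counts, and Local Intensities}
\label{sec:preliminaries}

\subsection{The mean crossing network}

\begin{lemma}[Recurrence of mean crossing numbers]
\label{lem:mean-network}
Suppose that a transient chain on $G$ has positive probability of visiting all
vertices. Then $G$ is one-ended, $K$ is finite, and $(G,K)$ is recurrent.
\end{lemma}

\begin{proof}
After its last visit to a finite set, a trajectory stays in one component of the
complement. If it visits all vertices, the other components must be finite. Thus
$G$ is one-ended. Every vertex is reached with positive probability and is
visited finitely often, so it is a transient state. Hence $K$ is finite.

Let $A\ni o$ be finite, and put $u(x)=\Pp_x(X_t\in A\text{ for some }t\ge0)$. The
process $Y_t=1-u(X_t)$ is a submartingale with values in $[0,1]$. Therefore
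$\E(Y_{t+1}-Y_t)^2\le\E Y_{t+1}^2-\E Y_t^2$, and
\[
 \sum_eK(e)|\nabla u|(e)^2=\sum_{t\ge0}\E(Y_{t+1}-Y_t)^2\le1 .
\]
The mean of $u(X_t)$ is the probability of visiting $A$ at or after time $t$,
which tends to zero. By supermartingale convergence, $u(X_t)\to0$ almost surely.
This holds along some trajectory that visits all vertices, so $\{u>1/2\}$ is
finite.

The function $f=(2u-1)_+$ is thus finitely supported, equals $1$ on $A$, and
satisfies $\sum_eK(e)|\nabla f|(e)^2\le4$. If $\theta$ is a unit flow from $o$ to
infinity with finite energy, summation by parts gives
\[
 1=f(o)\le\sum_{e\not\subseteq A}|\theta(e)|\,|\nabla f|(e)
 \le2\Bigl(\sum_{e\not\subseteq A}\frac{\theta(e)^2}{K(e)}\Bigr)^{1/2}.
\]
The right side tends to zero as $A\uparrow V$, so no such flow exists.
\end{proof}

\subsection{Completion by an independent circulation}

For the rest of this section and in Section~\ref{sec:surgery}, fix a transient
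chain satisfying \eqref{eq:p}. Let $D\ni o$ be finite, let $\tau$ be the first
exit time from $D$, and let $P_D$ be the restriction of $P$ to $D\times D$. All
states are transient, so $P_D$ has spectral radius less than one.

An \emph{array} is a family $n=(n_{xy})$ of nonnegative integers indexed by
$x\in D$ and $y\sim x$. For an edge $e=\{x,y\}\subseteq D$, write
$n(e)=n_{xy}+n_{yx}$. With $0^0=1$, define
\[
 n_x=\sum_{y\sim x}n_{xy},\qquad
 \dv n(x)=n_x-\sum_{y\in D,\,y\sim x}n_{yx},\qquad
 w(n)=\prod_{x\in D}\Bigl(n_x!\prod_{y\sim x}\frac{P(x,y)^{n_{xy}}}{n_{xy}!}\Bigr).
\]
Let $\cA_0$ be the set of arrays with $\dv n=0$ on $D$, and let $\cA_1$ be the set
with $\dv n=\one_{\{o\}}$. Summing the divergence over $D$ shows that an array in
$\cA_0$ vanishes on the edges leaving $D$. MacMahon's master theorem
(see~\cite{CF}) states that, for a nonnegative matrix $P_D$ of spectral radius less
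than one,
\begin{equation}
 \sum_{n\in\cA_0}w(n)=\frac1{\det(I-P_D)} .
 \label{eq:macmahon}
\end{equation}

Let $N\in\cA_1$ be the array of transition counts of $(X_0,\ldots,X_\tau)$. Let
$N'\in\cA_0$ be independent of the chain, with law proportional to $w$. We call
\[
 M=N+N'
\]
the \emph{completed counts}.

\begin{lemma}[Law of the completed counts]
\label{lem:completed}
The following statements hold.
\begin{enumerate}
\item[{\rm(i)}] $\Pp(M=n)=\det(I-P_D)\,w(n)$ for every $n\in\cA_1$.
\item[{\rm(ii)}] For fixed $x\in D$, each of the rows $(N_{xy})_y$ and
$(N'_{xy})_y$ can be realized as the vector of letter counts in an initial
segment of an i.i.d.\ sequence with law $P(x,\cdot)$. The length of the segment may
depend on the sequence.
\item[{\rm(iii)}] $\E M(e)\le2K(e)/p$ for every edge $e\subseteq D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to each $x\in D$ a finite word in the neighbors of $x$, and give a letter
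$y$ of this word the weight $P(x,y)$. The weight of a family of words is the
product of the weights of its letters. Then $w(n)$ is the total weight of the
families with letter counts $n$.

Given a family with counts $n\in\cA_1$, start at $o$ and repeatedly follow the
first unused letter at the current vertex. The identity $\dv n=\one_{\{o\}}$
ensures that a letter is available whenever the current vertex lies in $D$. The
procedure therefore produces a path stopped on leaving $D$, and the unused
suffixes have counts in $\cA_0$. Conversely, any such path and any family with
counts in $\cA_0$ can be recombined by concatenating the words at each vertex.
This is a weight-preserving bijection, and the weight of a path is its
probability. Together with \eqref{eq:macmahon}, this proves (i).

For $N$, assertion (ii) follows by generating the successive steps out of $x$ from
an i.i.d.\ sequence. For $N'$, let $h_y$ be the probability that the chain started
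at $y$ reaches $x$ before leaving $D$, with $h_y=0$ for $y\notin D$. The Schur
complement formula gives
\[
 \det(I-P_D)=\det(I-P_{D\setminus\{x\}})\Bigl(1-\sum_yP(x,y)h_y\Bigr),
\]
and $h$ does not depend on row $x$ of $P$. Multiply the entries $P(x,y)$ of that
row by $s_y\in[0,1]$ and apply \eqref{eq:macmahon}. We obtain
\[
 \E\prod_ys_y^{N'_{xy}}
 =\frac{1-\sum_yP(x,y)h_y}{1-\sum_ys_yP(x,y)h_y}.
\]
This is also the generating function of the steps out of $x$, with the last one
omitted, made by the chain started at $x$ and stopped at $\tau$. Hence (ii) holds
for $N'$.

Let $\Gamma(z,x)$ be the mean number of visits to $x$ by the unstopped chain
started at $z$. The preceding description gives $\E N'_{xy}\le\Gamma(x,x)P(x,y)$.
Since $x$ is reached from $o$ with probability at least $p$, we have
$\Gamma(x,x)\le\Gamma(o,x)/p$. Adding the two orientations yields
$\E N'(e)\le K(e)/p$. As $\E N(e)\le K(e)$, assertion (iii) follows.
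\end{proof}

\subsection{Local intensities}

Given $M$, let $(T_x)_{x\in D}$ be independent gamma variables with shapes $M_x+1$
and scale one. By Lemma~\ref{lem:completed}(i), the pair $(M,T)$ has density
\begin{equation}
 \rho(n,t)=\det(I-P_D)\prod_{x\in D}
 \Bigl(e^{-t_x}\prod_{y\sim x}\frac{(P(x,y)t_x)^{n_{xy}}}{n_{xy}!}\Bigr)
 \label{eq:density}
\end{equation}
on $\cA_1\times(0,\infty)^D$, relative to counting measure times Lebesgue measure.
For $\Lambda\ge1$, call an oriented edge $(x,y)$ \emph{$\Lambda$-regular} for
$(n,t)$ if either $n_{xy}=0$ or
\begin{equation}
 \Lambda^{-1}n_{xy}\le P(x,y)t_x\le\Lambda n_{xy}.
 \label{eq:regular}
\end{equation}
The next estimate is uniform in the transition probabilities. It takes the place
of an ellipticity assumption.

\begin{lemma}[Typical counts match their intensities]
\label{lem:regular}
Let $L\ge1$, $x\in D$, and $y\sim x$. With probability at least $1-6/L$, the
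oriented edge $(x,y)$ is $7L^2$-regular for $(M,T)$.
\end{lemma}

\begin{proof}
Put $q=P(x,y)$. If $q=0$, then $M_{xy}=0$, so assume $q>0$. Let $U_j$ be the
partial sums of i.i.d.\ Bernoulli variables with mean $q$. The sequence $U_j/j$ is
a nonnegative reverse martingale. The sequence $\exp(qj/2-U_j)$ is a
supermartingale, because $1-q+q/e\le e^{-q/2}$. The maximal inequalities give
\[
 \Pp(U_j>Lqj\text{ for some }j)\le\frac1L,\qquad
 \Pp(qj>2U_j+2L\text{ for some }j)\le e^{-L}\le\frac1L .
\]
Apply these bounds to both rows in Lemma~\ref{lem:completed}(ii). Outside an event
of probability at most $4/L$,
\begin{equation}
 M_{xy}\le LqM_x,\qquad qM_x\le2M_{xy}+4L .
 \label{eq:row-bounds}
\end{equation}
We have $\E[T_x\mid M]=M_x+1$, and $\E[T_x^{-1}\mid M]=M_x^{-1}$ when $M_x\ge1$. By
Markov's inequality, $M_x/L\le T_x\le L(M_x+1)$ outside an event of probability at
most $2/L$. If $M_{xy}\ge1$, these bounds and \eqref{eq:row-bounds} give
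\[
 L^{-2}M_{xy}\le qT_x\le L(2M_{xy}+4L+1)\le7L^2M_{xy}.\qedhere
\]
\end{proof}

\section{Emptying an edge of a short cycle}
\label{sec:surgery}

We first describe a deterministic change of the counts along one cycle and bound
its effect on $\rho$. We then apply it to many cycles, one at a time.

\subsection{Rerouting along one cycle}

Let $Z$ be a cycle of length at most $R$ with all its vertices in $D$, and let
$b\ge0$. Denote by $\cA_1(Z,b)$ the set of $n\in\cA_1$ such that
$1\le\min_{e\in Z}n(e)\le b$.

\begin{lemma}[Cycle rerouting]
\label{lem:surgery}
There is a map $\Phi\colon\cA_1(Z,b)\to\cA_1$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The arrays $n$ and $\Phi n$ agree off the edges of $Z$, and
$(\Phi n)(e)=0$ for some $e\in Z$.
\item[{\rm(ii)}] Every array has at most $3^{2Rb}$ preimages under $\Phi$.
\item[{\rm(iii)}] If both orientations of every edge of $Z$ are $\Lambda$-regular
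for $(n,t)$, then
\[
 \rho(n,t)\le(3\Lambda)^{2Rb}\rho(\Phi n,t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_*$ minimize $n(e)$ over $Z$. Orient $Z$ so that the forward count $a_+$ of
$e_*$ is at least its backward count $a_-$, and put $d=a_+-a_-$. Ties are broken by
a fixed rule. Set both counts on $e_*$ to zero. On every other edge of $Z$, with
forward and backward counts $n_+$ and $n_-$, make the replacement
\begin{equation}
 (n_+,n_-)\longmapsto\bigl((n_+-d)_+,\ n_-+(d-n_+)_+\bigr).
 \label{eq:push}
\end{equation}
The net forward flow decreases by $d$ on each edge of $Z$, so the divergence is
unchanged. This defines $\Phi n\in\cA_1$ and proves (i).

The choice of $e_*$ gives $n_++n_-\ge a_++a_-\ge d$, and hence $(d-n_+)_+\le n_-$.
Consequently, an oriented count with original value $r$ changes by an amount $j$
satisfying
\begin{equation}
 0\le j\le\min\{r,b\}.
 \label{eq:change}
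\end{equation}
At most $2R$ counts change. The number of preimages is therefore at most
$(2\lfloor b\rfloor+1)^{2R}\le3^{2Rb}$, which is (ii).

Consider an oriented edge $(x,y)$ whose count changes. Then $r\ge1$, and
$\lambda=P(x,y)t_x$ lies in $[r/\Lambda,\Lambda r]$ by regularity. If the count
decreases by $j$, the corresponding factor in \eqref{eq:density} is multiplied by
\[
 \frac{r!}{(r-j)!\,\lambda^j}\ge\frac{(r!)^{j/r}}{(\Lambda r)^j}
 \ge(3\Lambda)^{-j},
\]
where we used $r!\ge(r/3)^r$. If it increases by $j$, then \eqref{eq:change} shows
that the multiplier is
\[
 \frac{\lambda^j\,r!}{(r+j)!}\ge\frac{(r/\Lambda)^j}{(2r)^j}=(2\Lambda)^{-j}.
\]
Multiplying over the changed counts proves (iii).
\end{proof}

\begin{remark}[Why the least-used edge is chosen]
The inequality $j\le r$ in \eqref{eq:change} means that no count is more than
doubled. Without it, the cost of an increase could be of order $j!$, and the final
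criterion would lose a factor $\log\log v(n)$. It also ensures that a transition
of probability zero is never introduced.
\end{remark}

\subsection{Counting lightly used cycles}

\begin{proposition}[Exponential counting bound]
\label{prop:count}
There is a constant $a=a(p,R)>0$ with the following property. Let
$Z_1,\ldots,Z_m$ be edge-disjoint cycles of length at most $R$, and suppose that
each $Z_i$ contains an edge $e_i$ with $K(e_i)\le k$. Then
\begin{equation}
 m\le\frac4p\,e^{ak}.
 \label{eq:count}
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
 L=\frac{52R}{p},\qquad\Lambda=7L^2,\qquad b=\frac{2Lk}{p}.
\]
As $D\uparrow V$, the exit time $\tau$ tends to infinity. We may therefore choose a
finite $D$ containing $o$ and the cycles so that, with probability at least $p/2$,
all edges of the cycles are crossed before $\tau$. Since $M\ge N$, the event
\[
 \mathsf C=\{M(e)\ge1\text{ for all }e\in Z_1\cup\cdots\cup Z_m\}
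\]
has probability at least $p/2$.

Let $\mathsf G_i$ be the event that $M(e_i)\le b$ and that all oriented edges of
$Z_i$ are $\Lambda$-regular for $(M,T)$. Lemmas~\ref{lem:completed}(iii)
and~\ref{lem:regular} give
\[
 \Pp(\mathsf G_i^c)\le\frac1L+\frac{12R}{L}\le\frac p4 ,
\]
so $\Pp(\mathsf C\cap\mathsf G_i)\ge p/4$.

Let $\mathsf H_i$ be the event that $M(e)=0$ for some $e\in Z_i$, while $M(e)\ge1$ on
all edges of the other $m-1$ cycles. These events are pairwise disjoint. Because
the cycles are edge-disjoint, the map $(n,t)\mapsto(\Phi n,t)$ associated with $Z_i$
sends $\mathsf C\cap\mathsf G_i$ into $\mathsf H_i$. Sum the inequality in
Lemma~\ref{lem:surgery}(iii) over $n$, integrate over $t$, and use
Lemma~\ref{lem:surgery}(ii). This gives
\[
 \frac p4\le\Pp(\mathsf C\cap\mathsf G_i)\le(9\Lambda)^{2Rb}\,\Pp(\mathsf H_i).
\]
Summing over $i$ proves \eqref{eq:count} with $a=4RLp^{-1}\log(9\Lambda)$.
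\end{proof}

\section{The logarithmic obstruction and volume growth}
\label{sec:obstruction}

\subsection{Proof of the logarithmic obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Fix a transient chain satisfying \eqref{eq:p}. By Lemma~\ref{lem:mean-network}, $G$
is one-ended and $(G,K)$ is recurrent. Moreover, $K(e)\ge p$ for every edge.

Let $E_0$ be the set of edges that are not bridges. Given $k\ge1$, take a maximal
family of edge-disjoint cycles of length at most $R$, each containing an edge with
$K\le k$. Its size obeys \eqref{eq:count}. Every $e\in E_0$ with $K(e)\le k$ lies on
a cycle of length at most $R$, and by maximality this cycle shares an edge with a
member of the family. Since degrees are bounded,
\[
 \#\{e\in E_0:K(e)\le k\}\le C(\Delta,R,p)\,e^{ak}.
\]
Grouping the edges by the integer part of $K(e)$ gives
\begin{equation}
 \sum_{e\in E_0}e^{-2aK(e)}<\infty .
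 \label{eq:summable}
\end{equation}

It remains to assign conductances to the bridges. Since $G$ is one-ended, each
bridge has exactly one finite side. Call a bridge \emph{separating} if that side
contains $o$.

Suppose that there are infinitely many separating bridges. Give the $i$th one
conductance $2\log(1+i)$, and choose the other conductances so that
\eqref{eq:admissible} holds. Each separating bridge is a cutset, so the network is
recurrent by the Nash-Williams criterion.

Suppose instead that there are finitely many. Put $c=2aK$ on $E_0$. By
\eqref{eq:summable}, we can extend $c$ to the bridges so that
\eqref{eq:admissible} holds. A unit flow from $o$ to infinity vanishes on every
nonseparating bridge, because the finite side contains no source. A flow of finite
energy for $c$ would therefore have finite energy for $K$. Hence $(G,c)$ is
recurrent.
\end{proof}

\subsection{From log-recurrence to the volume test}

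Conductances satisfying \eqref{eq:admissible} are of order at least $\log v(n)$ on
most edges of $B(o,n)$. We must show that the remaining edges cannot form a
bottleneck. For this we use the theorem of Keith and Zhong~\cite{KZ} that the
Poincar\'e inequality is an open condition in the exponent. Applied to the metric
graph of $G$, it has the following form; see also Badr and Russ~\cite{BR}. Under
(D) and (P), there are $s\in(1,2)$ and $C\ge1$ such that, for all $f$ and all balls
$B=B(x,r)$ with $r\ge1$,
\begin{equation}
 \frac1{|B|}\sum_{y\in B}|f(y)-f_B|
 \le Cr\Bigl(\frac1{|B|}\sum_{e\subseteq B(x,Cr)}|\nabla f|(e)^s\Bigr)^{1/s}.
 \label{eq:KZ}
\end{equation}

\begin{proposition}[Necessity of the volume test]
\label{prop:volume}
If $G$ satisfies {\rm(D)} and {\rm(P)} and is log-recurrent, then \eqref{eq:test}
holds.
\end{proposition}

\begin{proof}
Write $B_j=B(o,2^j)$, $v_j=|B_j|$, and $\alpha_j=4^j/(v_j\log v_j)$. Assume that
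$\sum_j\alpha_j<\infty$, and let $c>0$ satisfy \eqref{eq:admissible}. We show that
$(G,c)$ is transient. Constants below may depend on $G$ and $c$.

Let $A_0$ be the set of edges contained in $B_0$. For $i\ge1$, let $A_i$ be the set
of edges contained in $B_i$ but not in $B_{i-1}$. Then $|A_i|\le\Delta v_i$. By
\eqref{eq:admissible}, $\inf c>0$, and at most $C\sqrt{v_i}$ edges have
$c(e)<\frac12\log v_i$. With $q=s/(2-s)$, it follows that
\begin{equation}
 \sum_{e\in A_i}c(e)^{-q}\le Cv_i(\log v_i)^{-q}.
 \label{eq:inverse-moment}
\end{equation}
Let $f$ be finitely supported, and put $\cE_i=\sum_{e\in A_i}c(e)|\nabla f|(e)^2$ and
$\beta=1/s-1/2>0$. H\"older's inequality and \eqref{eq:inverse-moment} yield
\begin{equation}
 \Bigl(\sum_{e\in A_i}|\nabla f|(e)^s\Bigr)^{1/s}
 \le\cE_i^{1/2}\Bigl(\sum_{e\in A_i}c(e)^{-q}\Bigr)^{\beta}
 \le C\cE_i^{1/2}\,v_i^{\beta}(\log v_i)^{-1/2}.
 \label{eq:holder}
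\end{equation}
Apply \eqref{eq:KZ} on $B_{j+1}$, and use (D) and \eqref{eq:holder}. For a fixed
integer $J$, we obtain
\begin{equation}
 |f_{B_j}-f_{B_{j+1}}|
 \le C\sum_{i\le j+J}\alpha_j^{1/2}\cE_i^{1/2}
 \Bigl(\frac{v_i}{v_j}\Bigr)^{\beta}
 \Bigl(\frac{\log v_j}{\log v_i}\Bigr)^{1/2}.
 \label{eq:successive}
\end{equation}

The volumes $v_j$ grow at least geometrically. Indeed, let $r\ge1$ be an integer,
and let $x$ be at distance $2r+1$ from $o$. The ball $B(x,r)$ is disjoint from
$B(o,r)$ and contained in $B(o,4r)$. Since $B(o,r)\subseteq B(x,4r)$, condition (D)
gives $v(4r)\ge(1+\delta)v(r)$ for a fixed $\delta>0$.

For $i\le j$ we also have $\log v_j/\log v_i\le1+\log_2(v_j/v_i)$. Hence the product
of the last two factors in \eqref{eq:successive} is at most $C\vartheta^{|j-i|}$ for
some $\vartheta<1$. By (D), the same bound holds for $j<i\le j+J$. The
Cauchy--Schwarz inequality now gives
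\[
 \sum_{j\ge0}|f_{B_j}-f_{B_{j+1}}|
 \le C\Bigl(\sum_j\alpha_j\Bigr)^{1/2}\Bigl(\sum_i\cE_i\Bigr)^{1/2}.
\]
Finally, $f_{B_j}\to0$ and $|f(o)-f_{B_0}|\le C\cE_0^{1/2}$. Thus
$f(o)^2\le C\sum_ec(e)|\nabla f|(e)^2$, and the network is transient.
\end{proof}

\section{A Layered Covering Construction}
\label{sec:construction}

A \emph{connected layering} of $G$ is a partition of $V$ into nonempty finite
connected sets $S_0,S_1,\ldots$, with $o\in S_0$, such that each edge lies within
one set or joins two consecutive sets. Let $m_k\ge1$ be the number of edges
between $S_k$ and $S_{k+1}$. We construct a covering chain under the assumption
\begin{equation}
 \sum_{k\ge0}\frac1{m_k\log((k+2)m_k)}=\infty,
 \label{eq:layer-test}
\end{equation}
and then produce such a layering from the hypotheses of
Theorem~\ref{thm:sufficient}.

\subsection{The contracted chain}

Let $\overline G$ be the multigraph on $\{0,1,\ldots\}$ with $m_k$ parallel edges
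between $k$ and $k+1$. Give each of these edges conductance $c_k>0$, and suppose
that
\[
 r_k:=\sum_{j\ge k}\frac1{m_jc_j}
\]
satisfies $r_0=1$. The network is then transient. Run the walk from $0$ in
continuous time, so that it crosses each incident edge at a rate equal to the
conductance of that edge. Let $\ell_k$ be the total time spent at $k$ before the
walk escapes to infinity.

The first Ray--Knight theorem \cite[Chapter~XI, \S2]{RY} concerns Brownian motion
started at $1$ and stopped at $0$. It says that the local times
$(\mathsf L^x)_{0\le x\le1}$ have the law of $(|W_x|^2)_{0\le x\le1}$, where $W$ is a
standard planar Brownian motion started at the origin. Observe the one-dimensional
motion on the points $r_k$, using the clock $\frac12\sum_k\mathsf L^{r_k}$. It jumps
between $r_k$ and $r_{k+1}$ at rate $(r_k-r_{k+1})^{-1}=m_kc_k$. Consequently,
\begin{equation}
 (\ell_k)_{k\ge0}\stackrel{d}{=}\bigl(\tfrac12|W_{r_k}|^2\bigr)_{k\ge0}.
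 \label{eq:ray-knight}
\end{equation}

\begin{lemma}[Covering the contracted graph]
\label{lem:contracted}
Assume \eqref{eq:layer-test}, and let $\varepsilon\in(0,1)$. There are positive
conductances $(c_k)$ for which the walk on $\overline G$ is transient and crosses
all edges with probability at least $1-2\varepsilon/3$.
\end{lemma}

\begin{proof}
Planar Brownian motion is continuous and does not return to the origin. For each
$i\ge0$, we may therefore choose $\eta_i>0$ such that
\begin{equation}
 \Pp\Bigl(\min_{2^{-i-1}\le x\le2^{-i}}\tfrac12|W_x|^2<\eta_i\Bigr)
 \le\frac\varepsilon3\,2^{-i-1}.
 \label{eq:eta}
\end{equation}
Put $\kappa_k=\log(3m_k(k+2)^2/\varepsilon)$. By \eqref{eq:layer-test}, the
nonnegative integers can be divided into consecutive finite intervals
$I_0,I_1,\ldots$ with
\[
 \sigma_i:=\sum_{k\in I_i}\frac1{m_k\kappa_k}\ge\frac{2^{-i-1}}{\eta_i}.
\]
For $k\in I_i$, set $c_k=2^{i+1}\sigma_i\kappa_k$. The interval $I_i$ then
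contributes exactly $2^{-i-1}$ to $r_0$. Hence $r_0=1$, and
\[
 2^{-i-1}\le r_k\le2^{-i},\qquad c_k\eta_i\ge\kappa_k\qquad(k\in I_i).
\]
By \eqref{eq:ray-knight} and \eqref{eq:eta}, with probability at least
$1-\varepsilon/3$ we have $\ell_k\ge\eta_i$ for all $i$ and all $k\in I_i$.

Construct the walk from independent Poisson clocks on the oriented edges, each
clock running only while the walk is at the tail of its edge. For an edge $e$
oriented from $k$ to $k+1$, let $\xi_e$ be the first ring of its clock. The edge is
crossed if $\xi_e<\ell_k$. For $k\in I_i$, we have
$\Pp(\xi_e\ge\eta_i)\le e^{-\kappa_k}$, and
\[
 \sum_{k\ge0}m_ke^{-\kappa_k}=\frac\varepsilon3\sum_{k\ge0}\frac1{(k+2)^2}
 \le\frac\varepsilon3 .
\]
A union bound completes the proof. It does not require the clocks to be
independent of the local times.
\end{proof}

\subsection{Restoring the layers}

\begin{proposition}[Covering a layered graph]
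\label{prop:layered}
Suppose that $G$ has a connected layering satisfying \eqref{eq:layer-test}. For
every $\varepsilon\in(0,1)$, there are positive conductances on $G$ for which the
walk started at $o$ is transient and crosses all edges with probability at least
$1-\varepsilon$.
\end{proposition}

\begin{proof}
Give the edges between $S_k$ and $S_{k+1}$ the conductance $c_k$ of
Lemma~\ref{lem:contracted}. Give the edges inside $S_k$ a common conductance $H_k$,
to be chosen.

Consider one sojourn in $S_k$, in continuous time with rates equal to the
conductances. Its law depends on $H_k$ but on no other $H_j$. The internal motion
is an irreducible finite chain with uniform stationary law, accelerated by the
factor $H_k$, while the exit rates stay fixed. Let $H_k\to\infty$. The probability
of crossing all internal edges before exiting tends to one. By the ergodic
theorem, the law of the exit edge converges to the law proportional to conductance
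on the edges leaving $S_k$. This is the law of one step from $k$ in $\overline G$.
Both limits are uniform over the finitely many possible entrance vertices.

Let $\nu_k\in[1,\infty)$ be the mean number of visits to $k$ by the contracted walk.
Choose $H_k$ so large that, from every entrance vertex, a sojourn can be coupled
with a contracted step with failure probability at most
$\varepsilon2^{-k-1}/(3\nu_k)$. Here failure means that the exit edges differ or that
some internal edge is missed. Couple the two walks one sojourn at a time until the
first failure. The probability that a failure ever occurs is at most
\[
 \sum_{k\ge0}\nu_k\,\frac{\varepsilon2^{-k-1}}{3\nu_k}=\frac\varepsilon3 .
\]
Thus, with probability at least $1-\varepsilon$, the walk on $G$ crosses all edges
and visits each vertex finitely often. Being irreducible, it is transient.
\end{proof}

\subsection{Connected layers from short cycles}

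Assume that $G$ is one-ended and satisfies (C). Let $U_n$ be the infinite
component of the complement of $B(o,n)$, and put $F_n=V\setminus U_n$. The sets
$F_n$ are finite, connected, and increasing. Every edge between $F_n$ and $U_n$
joins a vertex at distance $n$ from $o$ to one at distance $n+1$.

\begin{lemma}[Connected annuli]
\label{lem:layers}
The sets $S_0=F_R$ and $S_k=F_{(k+1)R}\setminus F_{kR}$, $k\ge1$, form a connected
layering, and
\begin{equation}
 \sum_{k<n}m_k\le\Delta\,v(nR)\qquad(n\ge1).
 \label{eq:layer-volume}
\end{equation}
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be an edge with $x\in F_{(k+1)R}$ and $y\in U_{(k+1)R}$. Then $y$ is at
distance $(k+1)R+1$ from $o$, so $y\in S_{k+1}$. The vertex $x$ lies outside
$B(o,kR)$ and is adjacent to $y\in U_{kR}$, so $x\in S_k$. Hence the layers are
nonempty, and only consecutive layers are adjacent. Since $x\in B(o,(k+1)R)$, we
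also obtain \eqref{eq:layer-volume}.

Fix $k\ge1$, write $r=kR$, and suppose that $S_k$ has two distinct components $H$
and $H'$. Both are adjacent to $F_r$, because $F_{r+R}$ is connected. Let $E_H$ be
the set of edges between $F_r$ and $H$. Choose one edge of $E_H$ and one edge
between $F_r$ and $H'$. Joining their endpoints inside $F_r$ and inside $U_r$ gives a
cycle containing exactly one edge of $E_H$.

By (C), some cycle $Z$ of length at most $R$ contains an odd number of edges of
$E_H$. It meets $B(o,r)$ and hence lies in $F_{r+R}$. The vertices of $Z$ outside
$F_r$ therefore form arcs in $S_k$. Each arc lies in a single component of $S_k$ and
is joined to $F_r$ by exactly two edges of $Z$. Thus $Z$ contains an even number of
edges of $E_H$, a contradiction.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Use the layering of Lemma~\ref{lem:layers}, and put $u_j=v(2^{j+1}R)$. For
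$2^j\le k<2^{j+1}$, we have $k+2\le u_j$ and $m_k\le\Delta u_j$. The Cauchy--Schwarz
inequality and \eqref{eq:layer-volume} give
\[
 \sum_{k=2^j}^{2^{j+1}-1}\frac1{m_k\log((k+2)m_k)}
 \ge\frac{4^j}{\Delta u_j\log(\Delta u_j^2)} .
\]
The sum over $j$ diverges by \eqref{eq:dyadic}. Hence \eqref{eq:layer-test} holds,
and Proposition~\ref{prop:layered} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is contained in Theorem~\ref{thm:sufficient}. Under (C), an edge that
lies on a cycle also lies on a cycle of length at most $R$. Necessity therefore
follows from Theorem~\ref{thm:necessary} and Proposition~\ref{prop:volume}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qi}]
A quasi-isometry between graphs of bounded degree preserves the number of ends.
Each of the two volume functions is bounded by $Av(An)$, where $v$ is the other
and $A$ is a constant, so \eqref{eq:test} is preserved. The conjunction of (D) and
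(P) is preserved by a theorem of Coulhon and Saloff-Coste~\cite{CSC}.

We recall the standard argument for (C). Let $\varphi\colon G\to G'$ be a
quasi-isometry with quasi-inverse $\psi$. Extend each map to edges by choosing a
geodesic between the images of the endpoints, and then extend linearly modulo $2$.
For $x\in G'$, let $\gamma_x$ be a geodesic from $x$ to $\varphi\psi(x)$. Every cycle
$Z$ of $G'$ satisfies
\[
 Z=\varphi\psi(Z)+\sum_{e=\{x,y\}\in Z}
 \bigl(e+\gamma_y+\varphi\psi(e)+\gamma_x\bigr)\pmod2 .
\]
Each summand is a closed walk of bounded length. By (C) for $G$, the element
$\psi(Z)$ is a sum of short cycles, so $\varphi\psi(Z)$ is also a sum of closed walks
of bounded length. Hence $G'$ satisfies (C), and Theorem~\ref{thm:main} gives the
first assertion.

A coverable graph is one-ended and recurrent for simple random walk, by
Lemma~\ref{lem:mean-network} and the bound $K\ge p$. An infinite recurrent
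quasi-transitive graph is quasi-isometric to $\Z$ or $\Z^2$
\cite[Section~5]{Woess}, and one-endedness excludes $\Z$. Conversely, $\Z^2$ is
one-ended and satisfies (C), (D), (P), and \eqref{eq:test}. Every graph of bounded
degree quasi-isometric to it is therefore coverable.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For one-ended graphs satisfying (C), (D), and (P), Theorem~\ref{thm:main} places
coverability exactly one logarithm beyond the recurrence test
\eqref{eq:classical}. In this class nonreversible chains offer no advantage:
whenever some transient chain covers the graph with positive probability, a
reversible one does so with probability arbitrarily close to one.

The two halves of the proof use short cycles in different ways. In the obstruction,
a short cycle allows an edge to be emptied at a cost exponential in its crossing
number. In the construction, short cycles make the annuli connected, so the walk
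can mix within an annulus without moving toward infinity.

Outside this class, our necessary and sufficient conditions need not coincide.
Quasi-isometry invariance for arbitrary graphs of bounded degree, and the case of
the uniform infinite planar triangulation, are not settled here.

\appendix
\section{Wedges and subdivided lattices}
\label{app:examples}

The first family below realizes the threshold of Theorem~\ref{thm:main} by
explicit subgraphs of $\Z^3$. The second shows that slow growth and one-endedness
alone do not imply coverability.

\subsection{The exact threshold for wedges}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
The slices with fixed first coordinate form a connected layering of $W_g$. There
are $(x+1)(g(x)+1)$ edges between slices $x$ and $x+1$. Since $1\le g(x)\le x$,
conditions \eqref{eq:wedge} and \eqref{eq:layer-test} are equivalent. Sufficiency
follows from Proposition~\ref{prop:layered}.

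Suppose that the series in \eqref{eq:wedge} converges. Let $U$ and $U'$ be
independent and uniform on $[0,1)$, and put
\[
 \zeta_x=\bigl(x,\lfloor(x+1)U\rfloor,\lfloor(g(x)+1)U'\rfloor\bigr).
\]
The point $\zeta_x$ is uniform on slice $x$. Join a root in the first slice to
$\zeta_1$ by a geodesic. Join $\zeta_x$ to $\zeta_{x+1}$ by one step in the first
coordinate, followed by at most one step in each of the others. This random path
stays in $W_g$, and its mean net flow $\theta$ is a unit flow to infinity. If $x(e)$
is the smaller first coordinate of the endpoints of $e$, then
\[
 |\theta(e)|\le\frac{C}{x(e)\,g(x(e))}.
\]

Let $c>0$ satisfy \eqref{eq:admissible}. There are $O(xg(x))$ edges with $x(e)=x$.
The edges with $c(e)\ge\frac12\log(x(e)+1)$ therefore contribute to
$\sum_e\theta(e)^2/c(e)$ at most a constant times the series in \eqref{eq:wedge}.
Among the edges with $2^j\le x(e)<2^{j+1}$, only $O(2^{j/2})$ violate this lower
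bound. Each of them contributes $O(4^{-j})$, because $\inf c>0$. Thus $\theta$ has
finite energy, and $W_g$ is not log-recurrent. Every edge of $W_g$ lies on a cycle of
length four, so Theorem~\ref{thm:necessary} shows that $W_g$ is not coverable.

Finally, every $W_g$ is one-ended. For $g(x)=\lceil\log_2(x+1)\rceil$, the series in
\eqref{eq:wedge} converges, whereas $\sum_x1/(xg(x))=\infty$. This wedge is
therefore recurrent by the Nash-Williams criterion, and it is not coverable.
\end{proof}

\subsection{The role of short cycles}

\begin{proposition}[Subdivisions of $\Z^3$]
\label{prop:subdivision}
No graph obtained by replacing each edge of $\Z^3$ with a finite path is
coverable. Some of these graphs have $v(n)=O(n\log^2n)$.
\end{proposition}

\begin{proof}
Call the vertices of $\Z^3$ \emph{original}, and call the replacing paths
\emph{segments}. Suppose that a covering transient chain exists. By the strong
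Markov property at the first visit to an original vertex, we may start the chain at
an original vertex and assume that, with probability $p>0$, it crosses all edges
outside one exceptional segment.

Let $x=z_0,z_1,\ldots,z_r=y$ be any other segment, and let $q_i$ be the probability
of reaching $y$ before $x$ from $z_i$. Choose $i$ with $q_i<1/2\le q_{i+1}$. If the
edge $\{z_i,z_{i+1}\}$ is crossed, then one of two things happens at some time.
Either the chain is at $z_{i+1}$ and its last earlier original vertex was $x$, or it
is at $z_i$ and its last earlier original vertex was $y$. From the first such time,
the chain completes the passage through the segment with probability at least
$1/2$.

Observe the chain only at original vertices, deleting consecutive repetitions.
The result is a transient chain on $\Z^3$ that has positive probability of visiting
all vertices. Its mean crossing number is at least $p/2$ on every edge but one.
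This network is transient, which contradicts Lemma~\ref{lem:mean-network}.

For the last assertion, replace each edge between the $\ell^1$-spheres of radii $k$
and $k+1$ by a path of length $2^k$. There are $O(k^2+1)$ such paths, and they begin
at distance $2^k-1$ from the origin. Summing over $k\le\log_2(n+1)$ gives
$v(n)=O(n\log^2n)$.
\end{proof}

\end{document}
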